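\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\point}[1]{\par\medskip\noindent{\bf #1 -}\ }
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fK}{\mathfrak K}
\newcommand{\Ms}{\mathcal M^{(\mathrm{simpleq})}}
\newcommand{\Mc}{\mathcal M^{(\mathrm{compleq})}}
\newcommand{\Mb}{\mathcal M^{(\mathrm{Bogolyubov})}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf The momentum distribution in the Simplified approach\\ to the Bose gas at all momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

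\begin{abstract}
Lieb's Simplified approach describes the ground state of a Bose gas by a non-linear equation for a pair function, the Complete Equation, or by its approximation, the Simple Equation. Jauslin proved that the momentum distribution of the Simple Equation converges to Bogolyubov's at low density, on the scale of the inverse healing length. We determine the low density momentum distribution of both equations, uniformly over all momenta and without rotation invariance. For the Simple Equation we obtain two orders in the density, and agreement with Bogolyubov theory holds exactly when the momentum tends to zero. We also prove that this momentum distribution is well defined at every density. The same estimate proves, in three dimensions, the conjecture of Carlen, Jauslin and Lieb that the density is a strictly increasing function of the energy. For the Complete Equation, we construct a solution at low density and prove the Lee-Huang-Yang formula. Here agreement with Bogolyubov theory holds exactly in the range $(\rho a^3)^{3/4}\ll a|k|\ll1$, where $\rho$ is the density and $a$ is the scattering length.
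\end{abstract}

\tableofcontents

\section{Introduction}

Much of what is expected of the ground state of a dilute Bose gas comes from Bogolyubov's theory~\cite{Bo47,LHY57}, which predicts the energy, the depletion of the condensate, and the distribution of the depleted particles in momentum space. The prediction for the energy has been proved~\cite{YY09,FS20}, and a proof of the prediction for the rescaled momentum distribution of hard spheres was recently announced~\cite{OAI26}.

The Simplified approach, due to Lieb~\cite{Li63}, is an approximation of a different kind. One assumes that the marginals of the ground state factorize into pair terms, and obtains a closed equation, the {\it Complete Equation}. Further approximations give the {\it Simple Equation}. The Complete Equation is very accurate numerically~\cite{CHe21}, but the rigorous theory concerns the Simple Equation only. Carlen, Jauslin and Lieb solved the latter at fixed energy and computed its energy and condensate fraction at low density~\cite{CJL20,CJL21}. Bahri and Jauslin extended these results to hard cores~\cite{BJ26}.

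In~\cite{Ja23}, Jauslin formulated the approach without translation invariance and derived from it an equation for the momentum distribution $\mathcal M(k)$. He then proved, for the Simple Equation with a radial potential, that $\mathcal M(k)$ has the same low density limit as Bogolyubov's prediction when $\kappa=|k|/(2\sqrt e)$ is fixed, $e$ being the energy per particle. The regime $\kappa\to\infty$, $k\to0$ had been treated in~\cite[Theorem 1.7]{CJL21}. Neither result gives a rate, and neither covers momenta of order one.

Two open problems stand in the way of a full answer. First, the formula for $\mathcal M(k)$ has a denominator which is not known to be positive in general. Its positivity amounts to the conjecture of~\cite{CJL20} that the density increases strictly with the energy. This is known for small and for large $e$~\cite[Theorem 1.3]{CJL21}, and the general case is still listed as open in~\cite{BJ26}. Second, the equation derived in~\cite{Ja23} is a perturbation of the Complete Equation, for which no solution has been proved to exist at any density (see~\cite[Section 5.2]{Ja22} and~\cite{Ja23b}).

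We have two groups of results. For the Simple Equation, we prove the monotonicity conjecture in three dimensions at all densities (Theorem~\ref{theo:all}), and we replace the limit of~\cite{Ja23} by a two-term expansion which is uniform in $k$ (Theorem~\ref{theo:simple}). For the Complete Equation, we prove existence at low density (Theorem~\ref{theo:exist}) and compute the momentum distribution, again uniformly in $k$ (Theorem~\ref{theo:complete}). The two equations turn out to differ at very small momenta. The Complete Equation violates the sum rule $\rho\int u=1$, and this cuts off the $1/|k|$ singularity of Bogolyubov theory.

The results are stated in Section~\ref{sec:model}. The four theorems are proved, in order, in Sections~\ref{sec:all} to~\ref{sec:complete}.

\section{The model and main results}\label{sec:model}

We consider Bosons in $\mathbb R^3$ at density $\rho$, with Hamiltonian $-\frac12\sum_i\Delta_i+\sum_{i<j}v(x_i-x_j)$. Throughout,
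\begin{equation}\label{hyp}
v\ge0,\quad v(-x)=v(x),\quad v\in L_1\cap L_2,\quad v\not\equiv0 .
\end{equation}
For the results at low density we also assume that
\begin{equation}\label{moment}
\int dx\ |x|^2v(x)<\infty .
\end{equation}
All functions are real and even, $\hat f(k):=\int dx\ e^{ikx}f(x)$, and $\ip\cdot\cdot$ is the scalar product of $L_2$. Unless stated otherwise, the constants in $\lesssim$ and $O(\cdot)$ depend only on $v$. In particular they do not depend on $\rho$ or $k$.

The unknown is a function $u$, for which $1-u$ approximates the two-particle marginal of the ground state wavefunction. We set
\begin{equation}\label{energy}
S:=(1-u)v,\qquad e:=\frac\rho2\int dx\ S(x).
\end{equation}
The {\it Complete Equation} is
\begin{equation}\label{compleq}
-\Delta u=(1-u)(v-2\rho K+\rho^2L),\qquad K:=u\ast S,\quad L:=L^{(1)}+L^{(2)}+L^{(3)},
\end{equation}
where $L^{(1)}:=u\ast u\ast S$, $L^{(2)}:=-2u\ast(uK)$ and
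\[
L^{(3)}(x):=\frac12\int dydz\ u(y)u(y-x)S(z-y)u(z)u(z-x).
\]
The {\it Simple Equation} is
\begin{equation}\label{simpleq}
-\Delta u=(1-u)v-4eu+2\rho e\,u\ast u .
\end{equation}

Fix $k\ne0$. The prescription of~\cite[Section 2.2]{Ja23} is to add $\epsilon F$ to the right side of either equation,\footnote{For the Complete Equation, this is the form obtained in the proof in~\cite[Section 4.1]{Ja23}. In the statement of the theorem there, the factor $1-u$ is printed in front of $v$ only.} with
\[
F(x):=-2\hat u(k)\cos(kx),
\]
and to differentiate $e$ at $\epsilon=0$. Since $F$ does not decay, we define this derivative through the linearized equation, which is how it is computed in~\cite{CJL21,Ja23}. That is, we look for a solution $\dot u\in\mathbb R\cos(kx)+H^2$ of the equation differentiated at $\epsilon=0$. If there is exactly one, we set
\begin{equation}\label{Mdef}
\mathcal M(k):=\dot e=-\frac\rho2\int dx\ v(x)\dot u(x).
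\end{equation}
This defines $\Ms$ and $\Mc$.

Let $\varphi$ be the scattering solution: $-\Delta\varphi=(1-\varphi)v$ and $\varphi\to0$ at infinity. The scattering length $a$ and the form factor $\sigma$ are defined by
\[
S_0:=(1-\varphi)v,\qquad \alpha:=4\pi a:=\int dx\ S_0(x),\qquad \sigma(k):=\hat S_0(k)/\alpha .
\]
Since $S_0\ge0$, we have $\sigma(0)=1$ and $|\sigma(k)|<1$ for $k\neq0$. Moreover, $\sigma\to0$ at infinity. Bogolyubov's prediction is
\begin{equation}\label{Mbog}
\Mb(k):=\frac1\rho\,n\Big(\frac{|k|}{\sqrt{8\pi\rho a}}\Big),\qquad
n(\kappa):=\frac12\left(\frac{\kappa^2+1}{\sqrt{\kappa^4+2\kappa^2}}-1\right).
\end{equation}

\subsection{The Simple Equation}

We use the following result~\cite[Theorems 1.1 and 1.3]{CJL20}. There is a continuous function $\rho(e)$ on $(0,\infty)$, which tends to $0$ at $0$ and to $\infty$ at $\infty$, such that (\ref{energy}) and (\ref{simpleq}) have an integrable solution with $0\le u\le1$ if and only if $\rho=\rho(e)$. Given $e$, this solution is unique, and therefore even. Let $p:=\rho u$, let $\chi$ be the solution in $H^2$ of
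\[
(-\Delta+v)\chi+4e(\chi-p\ast\chi)=v
\]
(see Lemma~\ref{lem:K}), and let
\[
D:=1-\ip\chi{2p-p\ast p}.
\]

\begin{theorem}[All densities]\label{theo:all}
Assume (\ref{hyp}). For every $e>0$,
\begin{equation}\label{Dbound}
D\ge\left(\frac{3\pi a}{\|v\|_1}\right)^2 .
\end{equation}
The function $\rho(e)$ is differentiable and $\rho'(e)>0$. Thus, for every $\rho>0$, the Simple Equation has exactly one integrable solution with $0\le u\le1$. Its momentum distribution is well defined for all $k\ne0$, and
\begin{equation}\label{Mformula}
\Ms(k)=\hat p(k)\hat\chi(k)/D .
\end{equation}
\end{theorem}

The formula (\ref{Mformula}) is from~\cite{CJL21}. What is new is (\ref{Dbound}) and its consequences.

\begin{theorem}[All momenta]\label{theo:simple}
Assume (\ref{hyp}) and (\ref{moment}). As $\rho\to0$, uniformly in $k\ne0$,
\begin{equation}\label{Msimple}
\rho\Ms(k)=n\Big(\frac{|k|}{2\sqrt e}\Big)\left(\Big(1+\frac{64}{15\sqrt\pi}\sqrt{\rho a^3}\Big)\sigma(k)^2+O(\rho)\right).
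\end{equation}
In addition, for small $\rho$,
\begin{equation}\label{rate}
\sqrt\rho\lesssim\sup_{k\ne0}\left|\frac{\Ms(k)}{\Mb(k)}-\sigma(k)^2\right|\lesssim\sqrt\rho .
\end{equation}
\end{theorem}

Fixing $|k|/(2\sqrt e)$ gives the theorem of~\cite{Ja23}. More generally, if $k$ depends on $\rho$, the ratio in (\ref{rate}) tends to $1$ if and only if $k\to0$. The agreement thus extends far beyond the inverse healing length $\sqrt{\rho a}$. The assumption (\ref{moment}) cannot be removed, as we show at the end of Section~\ref{sec:simple}.

\subsection{The Complete Equation}

\begin{theorem}[Existence]\label{theo:exist}
Assume (\ref{hyp}) and (\ref{moment}). For every sufficiently large $M$, there is $\rho_M>0$ such that, for $\rho<\rho_M$, the Complete Equation has exactly one even integrable solution satisfying
\begin{equation}\label{class}
|u(x)|\le M,\qquad|\hat u(k)|\le\frac M{k^2+\rho},\qquad\rho\hat u(k)\le1 .
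\end{equation}
This solution does not depend on $M$. It satisfies $u\le1$, and
\begin{equation}\label{lhy}
e=2\pi\rho a\left(1+\frac{128}{15\sqrt\pi}\sqrt{\rho a^3}+O(\rho^{3/4})\right),
\end{equation}
\begin{equation}\label{sumrule}
\left(1-\rho\int dx\ u(x)\right)^2=\frac{128}{315\sqrt\pi}\sqrt{\rho a^3}+O(\rho^{3/4}).
\end{equation}
\end{theorem}

The last condition in (\ref{class}) says that the structure factor is non-negative. For the Simple Equation, the left side of (\ref{sumrule}) is zero.

\begin{theorem}[Momentum distribution]\label{theo:complete}
For the solution of Theorem~\ref{theo:exist} and small $\rho$, the momentum distribution is well defined for all $k\neq0$, and, uniformly in $k$,
\begin{equation}\label{Mcomplete}
\frac{\Mc(k)}{\Mb(k)}=\frac{|k|}{\sqrt{k^2+m^2}}\left(\sigma(k)^2+O(\rho^{1/4})\right),\qquad
m^2:=\frac{512\sqrt\pi}{315}\,\rho a\sqrt{\rho a^3}.
\end{equation}
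The total depletion is
\begin{equation}\label{depletion}
\int\frac{dk}{(2\pi)^3}\ \Mc(k)=\frac8{3\sqrt\pi}\sqrt{\rho a^3}+O(\rho^{3/4}).
\end{equation}
\end{theorem}

The ratio in (\ref{Mcomplete}) therefore tends to $1$ if and only if $(\rho a^3)^{3/4}\ll a|k|\ll1$. In particular, the limit found in~\cite{Ja23} holds for the Complete Equation at each fixed $\kappa>0$, but the uniform statement (\ref{rate}) is false for it. Theorems~\ref{theo:exist} and~\ref{theo:complete} also hold, with the same proofs, for the Big Equation of~\cite{CHe21}, in which $L^{(3)}$ is dropped.

These are theorems about the equations of the Simplified approach. We do not justify the factorization assumption from which the equations are derived, and we do not treat the Complete Equation away from low density.

\section{The Simple Equation at all densities, proof of Theorem~\ref{theo:all}}\label{sec:all}

\subsection{The linearized equation}

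The tools in this subsection come from~\cite{CJL20,CJL21}. We include the proofs because our assumptions on $v$ are weaker than those of~\cite{CJL21}.

Let $\kappa:=|k|/(2\sqrt e)$ and $s:=\frac\rho{2e}\hat S$, so that $|s|\le s(0)=1$. The Fourier transform of (\ref{simpleq}) is $\hat p^2-2(\kappa^2+1)\hat p+s=0$. At $k=0$, this shows that $p$ is a probability density. Hence $\hat p\le1$, and
\begin{equation}\label{phat}
\hat p=\kappa^2+1-R=\frac s{\kappa^2+1+R},\qquad R:=\sqrt{(\kappa^2+1)^2-s}.
\end{equation}
Given an even probability density $q$, let $A_q:=-\Delta+4e(1-q\ast)$, and denote its symbol by $\hat A_q$. We have $\hat A_p=4eR\ge|k|\sqrt{k^2+8e}$, so $1/\hat A_p\in L_2$.

Let $H:=-\Delta+v$. Recall that, for $\mu>0$, the kernel of $(H+\mu)^{-1}$ is symmetric, lies between $0$ and the kernel of $(-\Delta+\mu)^{-1}$, and maps $v+\mu$ to $1$.

\begin{lemma}\label{lem:K}
Suppose that $1/\hat A_q\in L_2$. For $f\in L_1\cap L_2$, the equation $(A_q+v)\psi=f$ has a unique solution $\psi=:\fK_qf$ in $H^2$. The operator $\fK_q$ is symmetric and preserves positivity. Furthermore, $\|\fK_qf\|_2\le\|1/\hat A_q\|_2\|f\|_1$ and $0\le\fK_qv\le1$.
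\end{lemma}

\begin{proof}
Let $\eta>0$, and expand $(A_q+v+\eta)^{-1}$ in powers of $4e\,q\ast$. The series shows that this operator preserves positivity and is dominated by $(A_q+\eta)^{-1}$. By induction on the partial sums, it maps $v$ to a function bounded by $1$. Now $(A_q+\eta)^{-1}|f|$ is bounded by $\|1/\hat A_q\|_2\|f\|_1$ in $L_2$, and by $\|1/\hat A_q\|_2\|f\|_2$ in $L_\infty$. The equation then bounds $(A_q+v+\eta)^{-1}f$ in $H^2$, and we take a weak limit as $\eta\to0$. The solution is unique because $\hat A_q>0$ almost everywhere.
\end{proof}

We write $\fK:=\fK_p$, so that $\chi=\fK v$, and we set
\[
g:=1-u,\qquad h:=1-\chi,\qquad\tilde S:=vh,\qquad\tilde s:=\frac\rho{2e}\widehat{\tilde S}.
\]
We have $A_p\chi=\tilde S$ and $(A_p+v)u=v-2e\,p\ast u$. Therefore,
\begin{equation}\label{chi}
\hat\chi=\frac{\tilde s}{2\rho R},\qquad\chi-u=2e\fK(p\ast u)\ge0,\qquad\tilde s(0)=1-\ip\chi{p\ast p},
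\end{equation}
where the third identity follows by integrating the second against $v$. Note that $\tilde s(0)>0$: otherwise $\tilde S=0$, so $\chi=0$ and $v=0$.

On $\mathbb R+H^2$, consider the non-negative form $\cE(f_1,f_2):=\int(\nabla f_1\cdot\nabla f_2+vf_1f_2)$, and write $\cE(f):=\cE(f,f)$. Since $Hg=2e(2u-p\ast u)$,
\begin{equation}\label{forms}
\cE(g,h)=\frac{2e}\rho D,\qquad\cE(g)=\frac{2e}\rho-4e\|u\|_2^2+2e\ip u{p\ast u}\le\frac{2e}\rho .
\end{equation}
The variational principle for the scattering length gives $\cE(g)\ge\cE(1-\varphi)=4\pi a$. Together with $S\le v$, this yields
\begin{equation}\label{erho}
2\pi\rho a\le e\le\rho\|v\|_1/2 .
\end{equation}

The linearization of the Simple Equation is $(A_p+v)\dot u=-2\dot e(2u-p\ast u)+F$. Write $\dot u=\lambda\cos(kx)+\psi$ with $\psi\in H^2$. Since $\cos(kx)\notin L_2$, the equation is equivalent to
\[
\lambda=-2\hat u(k)/\hat A_p(k),\qquad\psi=-\fK\big(\lambda v\cos(kx)+2\dot e(2u-p\ast u)\big).
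\]
Inserting this into (\ref{Mdef}) gives $D\dot e=\hat p(k)\hat\chi(k)$. So (\ref{Mformula}) follows once we know that $D>0$.

\subsection{Positivity of $D$}

Replacing $u(x)$, $v(x)$, $\rho$ by $u(\ell x)$, $\ell^2v(\ell x)$, $\ell^3\rho$ leaves $D$ and $a/\|v\|_1$ unchanged. In this subsection we may thus assume that $4e=1$. We first show that $D>0$ as soon as $\beta:=\|p\ast\chi\|_\infty$ is less than $\sqrt3/2$, and then that this always holds.

\begin{lemma}\label{lem:angle}
$\cE(g,h)\ge(\frac34-\beta^2)\cE(g)$.
\end{lemma}

\begin{proof}
Let $T:=(H+1)^{-1}$, $\tau:=Tv=1-T1\ge0$ and $\theta:=1-\beta\ge0$. The equations for $u$ and $\chi$ are
\[
g=T(1-\tfrac12p\ast u),\qquad h=T(1-p\ast\chi).
\]
Hence $h\ge\theta\,T1\ge\theta g$. Furthermore, $g-h=Tc$ with $c:=p\ast(\chi-\frac12u)$, and $c\ge0$ by (\ref{chi}).

Let $\zeta:=\chi-\theta u$, so that $h-\theta g=1-\theta-\zeta$, and define
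\[
J(f_1,f_2):=\frac12\int dxdy\ T(x,y)(f_1(x)-f_1(y))(f_2(x)-f_2(y)).
\]
For $f_1,f_2\in L_2$ we have $\ip{(1-T)f_1}{f_2}=\int\tau f_1f_2+J(f_1,f_2)$. Since $HT=1-T$,
\[
\cE(g-h,h-\theta g)=(1-\theta)\int\tau c-\ip{(1-T)c}\zeta=\int\tau c\,(h-\theta g)-J(c,\zeta)\ge-J(c,\zeta).
\]
The kernel of $T$ is non-negative and bounded by that of $(1-\Delta)^{-1}$. Thus
\[
0\le J(f,f)\le\ip f{(1-(1-\Delta)^{-1})f}\le\|\nabla f\|_2^2 .
\]
In addition, $\|\nabla c\|_2\le\|\nabla(h-\frac12g)\|_2$, because $p$ is a probability density. Using $2J(c,\zeta)\le J(c,c)+J(\zeta,\zeta)$, we obtain
\[
\cE(g-h,h-\theta g)\ge-\tfrac12\cE(h-\tfrac12g)-\tfrac12\cE(h-\theta g).
\]
When both sides are expanded, $\cE(h)$ cancels. What remains is $\cE(g,h)\ge(2\theta-\theta^2-\frac14)\cE(g)$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:hardy}
$\displaystyle I:=\int dk\ \frac{\hat p^2}{1-\hat p}\le3\int dk\ \hat p^2$.
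\end{lemma}

\begin{proof}
By (\ref{phat}), $Z:=1-\hat p=\sqrt{k^4+N}-k^2$, where $N:=2k^2+1-s\ge2k^2$. In particular $Z\gtrsim\min(1,|k|)$, so $I$ is finite. Since $S\ge0$ and $1-\cos2y\le4(1-\cos y)$, we have $N(2k)\le4N(k)$. The map $y\mapsto\sqrt{y^2+N}-y$ is decreasing, so
\begin{equation}\label{doubling}
Z(2k)\le2\left(\sqrt{4k^4+N(k)}-2k^2\right)\le2Z(k).
\end{equation}
The function $\Psi(z):=(1-z)_+^2/z$ is non-increasing on $(0,\infty)$, and
\[
\frac{4(1-z)^2}z\le9(1-z)^2+8\Psi(2z).
\]
Indeed, this is clear for $z\ge\frac12$, and for $z\le\frac12$ the difference of the two sides is $(1-3z)^2$. We take $z=Z(k)$ and integrate. By (\ref{doubling}),
\[
4I\le9\int dk\ \hat p^2+8\int dk\ \Psi(Z(2k))=9\int dk\ \hat p^2+\int dk\ \Psi(Z(k))\le9\int dk\ \hat p^2+I .\qedhere
\]
\end{proof}

We can now prove (\ref{Dbound}). Let $y:=\rho\|u\|_2^2$ and $\delta:=\rho\cE(g)$. By (\ref{forms}) and (\ref{erho}),
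\[
2\pi a/\|v\|_1\le\delta\le\tfrac12 .
\]
Using $0\le u\le\chi\le1$, then (\ref{chi}), and then (\ref{forms}),
\[
\rho\ip\chi{A_p\chi}=\rho\int\tilde S\chi\le\frac{\tilde s(0)}2\le\frac12-\frac\rho2\ip u{p\ast u}=1-y-\delta .
\]
Since $\hat A_p\ge1-\hat p$, the Cauchy-Schwarz inequality in Fourier space and Lemma~\ref{lem:hardy} give
\[
\beta^2\le\ip\chi{A_p\chi}\int\frac{dk}{(2\pi)^3}\frac{\hat p^2}{\hat A_p}\le3y(1-y-\delta)\le\frac34(1-\delta)^2 .
\]
By (\ref{forms}) and Lemma~\ref{lem:angle}, $D=2\rho\cE(g,h)\ge\frac32\delta^2(2-\delta)\ge\frac94\delta^2$, which proves (\ref{Dbound}).

\subsection{Monotonicity}

We return to the original units. Fix $e$, let $V:=1/\rho(e)$, and let $u_2,p_2,V_2$ correspond to a second energy $e_2$. Set $q:=(p+p_2)/2$. From the identity
\[
p_2\ast u_2-p\ast u=2q\ast(u_2-u)-(V_2-V)\,p\ast p_2,
\]
the difference of the two equations is
\begin{equation}\label{diff}
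(A_q+v)(u_2-u)=-2e(V_2-V)\,p\ast p_2-2(e_2-e)(2u_2-p_2\ast u_2).
\end{equation}
Since $\hat A_q\ge\frac12\hat A_p$, Lemma~\ref{lem:K} applies uniformly in $e_2$. We take the scalar product of (\ref{diff}) with $\chi_q:=\fK_qv$, and use $\int v(u_2-u)=2eV-2e_2V_2$. This gives
\begin{equation}\label{quotient}
e(V_2-V)\big(1-\ip{\chi_q}{p\ast p_2}\big)=-V_2(e_2-e)\big(1-\ip{\chi_q}{2p_2-p_2\ast p_2}\big).
\end{equation}

Now let $e_2\to e$, so that $V_2\to V$. By (\ref{diff}) and Lemma~\ref{lem:K}, $p_2\to p$ in $L_2$. Hence $p\ast p_2$ and $p_2\ast p_2$ tend to $p\ast p$ in $L_2$. The functions $\chi_q$ are bounded in $L_2\cap L_\infty$. Any weak limit solves the equation for $\chi$, and thus lies in $H^2$ and equals $\chi$. Passing to the limit in (\ref{quotient}), we find that $\rho(e)$ is differentiable, with
\[
\frac e\rho\,\rho'(e)=\frac D{\tilde s(0)}>0 .
\]
(This formula was obtained in~\cite{CJL21} for small and large $e$.) Therefore $\rho(e)$ is a bijection of $(0,\infty)$, which completes the proof of Theorem~\ref{theo:all}.\qed

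\section{The Simple Equation at low density, proof of Theorem~\ref{theo:simple}}\label{sec:simple}

\subsection{Preliminary estimates}\label{sec:tools}

The following facts will also be used for the Complete Equation.

\point1 Let $\|f\|_\cA$ be the total variation of $\hat f/(2\pi)^3$. Thus $\|f\|_\infty\le\|f\|_\cA$ and $\|\cos(kx)\|_\cA=1$. The operator $G:=(-\Delta)^{-1}$ satisfies $\|Gf\|_\cA\lesssim\|f\|_1+\|f\|_2$.

For bounded $f$, the equation $S=v(f-GS)$ has a unique solution in $L_1\cap L_2$, namely
\[
\cT f:=vf-vH^{-1}(vf).
\]
Uniqueness follows by pairing the homogeneous equation with $GS$. The kernel of $H^{-1}$ is symmetric and non-negative, and $H^{-1}v=\varphi\le1$. Therefore,
\begin{equation}\label{T}
\cT1=S_0,\qquad|\cT f|\le2\|f\|_\infty v,\qquad\|\cT f\|_1\le2\|vf\|_1,\qquad\int\cT f=\int S_0f .
\end{equation}
By (\ref{moment}), every $S\in L_1$ satisfies
\begin{equation}\label{Salpha}
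|\hat S(k)-\alpha|\lesssim\|S-S_0\|_1+\min(1,k^2).
\end{equation}

\point2 Let $\omega(k):=\rho/(k^2(k^2+\rho))$. For $\ell>0$,
\begin{equation}\label{omega}
\int dk\ \omega\lesssim\sqrt\rho,\qquad\int dk\ \omega\min(1,\ell^2k^2)\lesssim\rho\ell .
\end{equation}
Consequently,
\begin{equation}\label{slow}
|\hat r|\lesssim\omega\quad\Longrightarrow\quad\|r\|_\cA\lesssim\sqrt\rho\quad\mbox{and}\quad|r(x)-r(0)|\lesssim\rho|x| .
\end{equation}

\point3 Let $R_0(\kappa):=\sqrt{\kappa^4+2\kappa^2}$ and $\Upsilon(\kappa):=\kappa^2+1-R_0=(\kappa^2+1+R_0)^{-1}$. Then $n=\Upsilon/(2R_0)$, so $n\lesssim\kappa^{-2}(1+\kappa^2)^{-1}$ and $|\kappa n'/n|\le4$. Define
\[
[f]:=\int\frac{dk}{(2\pi)^3\rho}\,f\Big(\frac{|k|}{\sqrt{8\pi\rho a}}\Big)=8\sqrt{\frac{2\rho a^3}\pi}\int_0^\infty d\kappa\ \kappa^2f(\kappa).
\]
Under the substitution $\kappa=\sqrt2\sinh(\vartheta/2)$, we have $\Upsilon=\exp(-\vartheta)$ and $R_0=\sinh\vartheta$. The following integrals then reduce to integrals of exponentials. With $\gamma:=\sqrt{\rho a^3/\pi}$,
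\begin{equation}\label{integrals}
\Big[\frac1{2\kappa^2}-\Upsilon\Big]=\frac{128}{15}\gamma,\qquad
[2n(1-\Upsilon)]=\frac{64}{15}\gamma,\qquad
[\Upsilon^3]=\frac{128}{315}\gamma,\qquad
[n]=\frac83\gamma .
\end{equation}

\subsection{The expansion}

\point1 By (\ref{phat}), (\ref{chi}) and (\ref{Mformula}), with $\kappa=|k|/(2\sqrt e)$,
\begin{equation}\label{Mexact}
\rho\Ms(k)=\frac{s\,\tilde s}{2DR(\kappa^2+1+R)}.
\end{equation}
By (\ref{erho}), $e$ and $\rho$ are comparable. Since $0\le S\le v$, we have $0\le1-s\lesssim\min(1,k^2)\lesssim\rho\kappa^2$. As $R^2=R_0^2+1-s$, it follows that
\begin{equation}\label{RR0}
R=R_0(\kappa)(1+O(\rho)).
\end{equation}

\point2 Let $r:=u-GS$ and $\tilde r:=\chi-G\tilde S$. We have $\hat u=\hat S/(k^2+4e-2e\hat p)$ and $\hat\chi=\widehat{\tilde S}/\hat A_p$. Both denominators lie between $k^2$ and $k^2+8e$, so (\ref{slow}) applies to $r$ and $\tilde r$. Moreover, $S=\cT(1-r)$ and $\tilde S=\cT(1-\tilde r)$. By (\ref{T}),
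\[
\|S-(1-r(0))S_0\|_1+\|\tilde S-(1-\tilde r(0))S_0\|_1\lesssim\rho .
\]
Hence, uniformly in $k$,
\begin{equation}\label{ss}
e=2\pi\rho a(1+O(\sqrt\rho)),\qquad s=\sigma+O(\rho),\qquad\tilde s=\tilde s(0)\sigma+O(\rho),\qquad\tilde s(0)=1+O(\sqrt\rho).
\end{equation}

\point3 By (\ref{chi}),
\[
\tilde s(0)-D=2\ip\chi{p-p\ast p}=\int\frac{dk}{(2\pi)^3\rho}\,\frac{\tilde s\,\hat p(1-\hat p)}R .
\]
By (\ref{phat}), (\ref{RR0}) and (\ref{ss}),
\[
\frac{\tilde s\,\hat p(1-\hat p)}R=2n(\kappa)\Big(1-\Upsilon(\kappa)+O\big(\sqrt\rho+\min(1,k^2)\big)\Big).
\]
Since $n(\kappa)/\rho\lesssim\omega$, the error contributes $O(\rho)$ by (\ref{omega}). By (\ref{integrals}) and (\ref{ss}), the main term contributes $\frac{64}{15}\gamma+O(\rho)$. Therefore $D=1+O(\sqrt\rho)$ and $\tilde s(0)/D=1+\frac{64}{15}\gamma+O(\rho)$. Inserting this, (\ref{RR0}) and (\ref{ss}) into (\ref{Mexact}) proves (\ref{Msimple}).

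\point4 The upper bound in (\ref{rate}) follows from (\ref{Msimple}), (\ref{ss}) and $|\kappa n'/n|\le4$. For the lower bound, note that $n$ is decreasing and that $e\ge2\pi\rho a$. Thus, as $k\to0$, the lower limit of $\Ms/\Mb$ is at least $1+\frac{64}{15}\gamma+O(\rho)$.\qed

\medskip\noindent{\bf Remark}: Suppose that (\ref{moment}) fails. Since $u\to0$ at infinity, $\int|x|^2S=\infty$. By Fatou's lemma, $(1-s)/k^2\to\infty$ along some sequence $k\to0$. By (\ref{Mexact}), $\Ms/\Mb\to0$ along this sequence, at every density, so (\ref{rate}) fails.

\section{The Complete Equation, proof of Theorem~\ref{theo:exist}}\label{sec:exist}

From now on, $\rho$ is small. The constants in the conclusion of a lemma may depend on the constants in its assumptions.

\subsection{Reduction to a quadratic equation}

Treating $u$ and $S$ as independent, define
\[
\cB(u,S):=2\rho uK,\qquad\cC(u,S):=\rho^2(uL-L^{(3)}).
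\]
If $S=(1-u)v$, $B=\cB(u,S)$ and $C=\cC(u,S)$, then (\ref{compleq}) reads
\begin{equation}\label{rewritten}
-\Delta u=S-2\rho u\ast S+\rho^2u\ast u\ast S+B-\rho u\ast B-C .
\end{equation}
With $t:=k^2/\rho$, $U:=\rho\hat u$ and $Z:=1-U$, this is
\begin{equation}\label{quad}
tU=\hat SZ^2+\hat BZ-\hat C .
\end{equation}
The discriminant of this equation is
\[
Q:=(t+\hat B)^2+4\hat S(t+\hat C).
\]
The main difficulty is that $Q$ nearly vanishes at $k=0$, so that a small negative $\hat C(0)$ could rule out real solutions. We will show that $\hat C$ is positive near $0$.

When $(\hat S,\hat B,\hat C)=(\alpha,0,0)$, (\ref{quad}) is solved by $U_0:=\Upsilon(\sqrt{t/2\alpha})$. Define $Z_0:=1-U_0$, and $u_0,r_0,C_0$ by
\[
\rho\hat u_0:=U_0,\qquad\hat r_0:=\hat u_0-\frac\alpha{k^2},\qquad C_0:=\alpha\rho^2u_0\,(u_0\ast u_0).
\]
Then $\|u_0\|_2\lesssim\rho^{-1/4}$, $|\hat r_0|\lesssim\omega$, $\|C_0\|_1\lesssim\sqrt\rho$ and $\|C_0\|_2\lesssim\rho^{5/4}$. By scaling,
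\begin{equation}\label{Gamma}
\hat C_0(k)=\sqrt\rho\,\Gamma(k/\sqrt\rho),\qquad c_0:=\hat C_0(0)=\alpha[\Upsilon^3],
\end{equation}
where $\Gamma$ does not depend on $\rho$. It is the convolution of a positive, bounded, Lipschitz function with a positive integrable one, so it is positive, bounded and Lipschitz.

\begin{lemma}\label{lem:nonlinear}
Assume that $\|S\|_1\lesssim1$, $\|u\|_\infty\lesssim1$ and $|\hat u|\lesssim(k^2+\rho)^{-1}$. Then $\|u\|_2+\|K\|_2+\rho\|L\|_2\lesssim\rho^{-1/4}$, and
\begin{equation}\label{BC}
\|\cB\|_1+\|\cC\|_1\lesssim\sqrt\rho,\qquad\|\cB\|_2\lesssim\rho\|u\|_4^2\lesssim\rho^{3/4},\qquad\|\cC\|_2\lesssim\rho^{5/4}.
\end{equation}
The derivatives of $\cB$ and $\cC$ in a direction $(\dot u,\dot S)$ satisfy
\begin{equation}\label{BCdot}
\|\dot\cB\|_2+\|\dot\cC\|_2\lesssim\rho^{3/4}(\|\dot u\|_\cA+\|\dot S\|_1).
\end{equation}
If, in addition, $\|u-u_0\|_2\lesssim1$ and $\|S-S_0\|_1\lesssim\rho^{1/4}$, then
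\begin{equation}\label{CC0}
\|\cC-C_0\|_1\lesssim\rho^{3/4}.
\end{equation}
\end{lemma}

\begin{proof}
\point1 By Plancherel's theorem, $\|u\|_2+\|K\|_2+\rho\|L^{(1)}\|_2\lesssim\rho^{-1/4}$, and $\|L^{(1)}\|_\infty\lesssim\|u\|_2^2\lesssim\rho^{-1/2}$. The bounds on $\cB$ follow from H\"older's and Young's inequalities. Since $L^{(2)}=-\rho^{-1}u\ast\cB$, we have $\|L^{(2)}\|_2\lesssim\rho^{-3/4}$. Young's inequality, applied to the function $y\mapsto u(y)u(y-x)$, gives
\[
|L^{(3)}|\le\tfrac12\|S\|_1\,u^2\ast u^2 .
\]
Hence $\|L^{(3)}\|_1\lesssim\rho^{-1}$ and $\|L^{(3)}\|_2\lesssim\rho^{-3/4}$. Therefore
\[
\cC-\rho^2uL^{(1)}=\rho^2\big(uL^{(2)}-(1-u)L^{(3)}\big)
\]
is $O(\rho)$ in $L_1$ and $O(\rho^{5/4})$ in $L_2$. The term $\rho^2uL^{(1)}$ is $O(\sqrt\rho)$ in $L_1$ and $O(\rho^{5/4})$ in $L_2$. This proves (\ref{BC}).

\point2 We may assume that $\|\dot u\|_\cA+\|\dot S\|_1=1$. Then $\|\dot K\|_\infty\lesssim1$, so $\dot\cB=2\rho(\dot uK+u\dot K)$ is $O(\rho^{3/4})$ in $L_2$. Next,
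\[
\|\dot L^{(1)}\|_\infty\lesssim\|\hat u\|_\infty+\|u\|_2^2\lesssim\rho^{-1},\qquad
\|\dot L^{(2)}\|_\infty\lesssim\rho^{-1}(\|\cB\|_1+\|u\|_2\|\dot\cB\|_2)\lesssim\rho^{-1/2}.
\]
The four terms of $\dot L^{(3)}$ that contain $\dot u$ are equal by symmetry. Bounding $|\dot u|$ by $1$, we get
\[
|\dot L^{(3)}|\le2|u|\ast\big(|u|(|u|\ast|S|)\big)+\tfrac12u^2\ast u^2,
\]
so $\|\dot L^{(3)}\|_2\lesssim\rho^{-3/4}$. These bounds, inserted into
\[
\dot\cC=\rho^2\big(\dot uL+u\dot L^{(1)}+u\dot L^{(2)}-(1-u)\dot L^{(3)}\big),
\]
give (\ref{BCdot}).

\point3 Under the additional assumptions, (\ref{Salpha}) gives
\[
\rho\|L^{(1)}-\alpha u_0\ast u_0\|_2\lesssim\|u-u_0\|_2+\|(\hat S-\alpha)\hat u_0\|_2\lesssim1 .
\]
Hence $\|\rho^2uL^{(1)}-C_0\|_1\lesssim\rho^{3/4}$ by the Cauchy-Schwarz inequality, and (\ref{CC0}) follows from point 1.
\end{proof}

We will twice use the following observation. Suppose that $|U|\lesssim(1+t)^{-1}$, and that a function $d$ satisfies $d\gtrsim\sqrt{t(1+t)}$ and $|d-t|\lesssim1$. Considering $t\le1$ and $t\ge1$ separately, we find
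\begin{equation}\label{multiplier}
\frac1{\rho d}\lesssim\sqrt{\frac\omega\rho},\qquad\left|\frac{Z^2}{\rho d}-\frac1{k^2}\right|\lesssim\omega .
\end{equation}
Note that $\|\sqrt{\omega/\rho}\|_2\lesssim\rho^{-1/4}$ and $\|\sqrt{\omega/\rho}\min(1,k^2)\|_2\lesssim1$.

\begin{lemma}\label{lem:compare}
Let $S,B,C\in L_1\cap L_2$. Suppose that $U=\rho\hat u$ solves (\ref{quad}), with $U\le1$ and $|U|\lesssim(1+t)^{-1}$. Let $r:=u-GS$. Then
\begin{align}
\|u-u_0\|_2&\lesssim1+\rho^{-1/4}(\|S-S_0\|_1+\|B\|_1+\|C\|_1),\label{uu0}\\
\|r-r_0\|_\cA&\lesssim\rho+\sqrt\rho\,\|S-S_0\|_1+\rho^{-1/4}(\|B\|_2+\|C\|_2).\label{rr0}
\end{align}
\end{lemma}

\begin{proof}
Subtracting the equations for $U$ and $U_0$,
\[
\hat u-\hat u_0=\frac{(\hat S-\alpha)Z^2+\hat BZ-\hat C}{\rho d},\qquad d:=t+\alpha(Z+Z_0).
\]
Since $Z\ge0$ and $Z_0\gtrsim\min(1,\sqrt t)$, (\ref{multiplier}) applies to $d$. To obtain $\hat r-\hat r_0$, we subtract $(\hat S-\alpha)/k^2$. Both bounds then follow from (\ref{Salpha}) and (\ref{omega}).
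\end{proof}

\subsection{The fixed point}

Let $\cX$ be the set of triples $X=(S,B,C)$ of real even functions such that
\[
\|S-S_0\|_1+\|S-S_0\|_2\le\rho^{1/3},\quad\|B\|_1\le\rho^{1/3},\quad\|C-C_0\|_1\le\rho^{2/3},\quad\|B\|_2+\|C\|_2\le\rho^{2/3}.
\]
This set is convex and contains $(S_0,0,C_0)$. By Fatou's lemma, it is complete for the norm
\[
\|X\|:=\|S\|_1+\|S\|_2+\rho^{-1/2}(\|B\|_2+\|C\|_2).
\]

\begin{lemma}\label{lem:root}
For $X\in\cX$, we have $Q\gtrsim(t+\sqrt\rho)(1+t)$ and $|\sqrt Q-t|\lesssim1$. The function
\begin{equation}\label{root}
U:=\frac{2(\hat S+\hat B-\hat C)}{t+2\hat S+\hat B+\sqrt Q}
\end{equation}
is the solution of (\ref{quad}) for which $t+\hat B+2\hat SZ=\sqrt Q$. The denominator in (\ref{root}) is $\gtrsim1+t$, and $U<1$. The function $u$ defined by $\rho\hat u=U$ is integrable, and $\|\hat u\|_1+\|\hat u\|_{4/3}\lesssim1$.
\end{lemma}

\begin{proof}
The functions $\hat S,\hat B,\hat C$ are uniformly bounded. The pointwise claims thus hold for $t\ge t_1$, where $t_1$ is a large constant. For $t\le t_1$, (\ref{Salpha}) gives $\hat S\ge\alpha/2$, and (\ref{Gamma}) gives $\hat C\ge\sqrt\rho\,\Gamma-\rho^{2/3}\gtrsim\sqrt\rho$. Hence $Q\ge4\hat S(t+\hat C)\gtrsim t+\sqrt\rho$, and $\sqrt Q>|t+\hat B|$. The latter implies that $Z>0$ and that the denominator is at least $\alpha$.

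We now have $|\hat u|\lesssim(|\hat S|+|\hat B|+|\hat C|)/(k^2+\rho)$, in which the numerator is bounded in $L_2\cap L_\infty$. H\"older's inequality, on $|k|\le1$ and on $|k|\ge1$, bounds $\|\hat u\|_1$ and $\|\hat u\|_{4/3}$.

To prove integrability, we use the Wiener-L\'evy theorem: if $f$ belongs to the algebra $\mathbb C+\widehat{L_1}$, then so does any function of $f$ that is analytic near the closure of its range. Both $(1+t)^{-1}$ and $t(1+t)^{-1}$ belong to this algebra. Hence so does $Q/(1+t)^2$, which is bounded below by a positive number, and so does its square root. Dividing the numerator and denominator of (\ref{root}) by $1+t$, and applying the theorem once more, we conclude that $U\in\widehat{L_1}$.
\end{proof}

For $X\in\cX$, let $u$ be given by Lemma~\ref{lem:root}, let $r:=u-GS$, and define
\[
\Phi(X):=\big(\cT(1-r),\ \cB(u,S),\ \cC(u,S)\big).
\]

\point1 {\it $\Phi$ maps $\cX$ into itself.} By Lemma~\ref{lem:compare} and (\ref{slow}), $\|r\|_\cA\lesssim\rho^{5/12}$ and $\|u-u_0\|_2\lesssim1$. By (\ref{T}), $\cT(1-r)-S_0$ is $O(\rho^{5/12})$ in $L_1\cap L_2$. The other conditions follow from (\ref{BC}) and (\ref{CC0}). In each case the power of $\rho$ is strictly larger than the one in the definition of $\cX$.

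\point2 {\it $\Phi$ is a contraction.} Given a direction $\dot X$ with $\|\dot X\|<\infty$, define $\psi[\dot X]\in H^2$ and $\dot r$ by
\begin{equation}\label{psi}
\rho\sqrt Q\ \widehat{\psi[\dot X]}:=Z^2\widehat{\dot S}+Z\widehat{\dot B}-\widehat{\dot C},\qquad\dot r:=\psi[\dot X]-G\dot S .
\end{equation}
Along a segment in $\cX$, $\hat u$ is continuously differentiable in $L_1\cap L_\infty$, because $Q/(1+t)^2$ is bounded below. By (\ref{quad}), the derivative of $u$ is $\psi[\dot X]$. Applying (\ref{multiplier}) with $d=\sqrt Q$,
\begin{equation}\label{rdot}
\|\dot r\|_\cA\lesssim\sqrt\rho\,\|\dot S\|_1+\rho^{-1/4}(\|\dot B\|_2+\|\dot C\|_2)\lesssim\rho^{1/4}\|\dot X\|,\qquad\|\psi[\dot X]\|_\cA\lesssim\|\dot X\| .
\end{equation}
The derivative of $\Phi$ is $\Phi'\dot X=(-\cT\dot r,\dot\cB,\dot\cC)$, where $\dot\cB$ and $\dot\cC$ are taken in the direction $(\psi[\dot X],\dot S)$. By (\ref{T}), (\ref{BCdot}) and (\ref{rdot}),
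\begin{equation}\label{contraction}
\|\Phi'\dot X\|\lesssim\rho^{1/4}\|\dot X\| .
\end{equation}
Therefore $\Phi$ has a unique fixed point in $\cX$. At this point, $S=v(1-r-GS)=v(1-u)$. By (\ref{quad}), $u$ lies in $H^2$ and solves the Complete Equation. By Lemma~\ref{lem:root}, it is integrable and satisfies (\ref{class}), with a constant that depends only on $v$.

\point3 {\it Uniqueness.} Here the constants may depend on $M$. Let $u$ be any even integrable solution satisfying (\ref{class}), and let $X=(S,B,C)$ be the associated triple. By (\ref{BC}) and (\ref{rr0}), $\|r\|_\cA\lesssim\sqrt\rho$. Since $S=\cT(1-r)$, the difference $S-S_0$ is $O(\sqrt\rho)$ in $L_1\cap L_2$. Then (\ref{uu0}) gives $\|u-u_0\|_2\lesssim1$, so (\ref{CC0}) applies. In summary,
\begin{equation}\label{final}
\|S-S_0\|_1+\|S-S_0\|_2+\|B\|_1\lesssim\sqrt\rho,\qquad\|C-C_0\|_1+\|B\|_2+\|C\|_2\lesssim\rho^{3/4}.
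\end{equation}
Thus $X\in\cX$ for small $\rho$. The continuous function $t+\hat B+2\hat SZ$ has square $Q>0$ and is positive for large $k$, so it equals $\sqrt Q$ everywhere. Hence $U$ is given by (\ref{root}), and $X$ is the fixed point of $\Phi$.

\subsection{Properties of the solution}

\point1 Let $W:=-2\rho K+\rho^2L$, so that $(H+W)(1-u)=0$. The function $f:=(u-1)_+$ belongs to $H^1$, and testing the equation against it gives $\|\nabla f\|_2^2\le\int|W|f^2$. By Lemma~\ref{lem:nonlinear}, $\|W\|_2\lesssim\rho^{3/4}$, and the set $\{u>1\}$ has measure at most $\|u\|_2^2\lesssim\rho^{-1/2}$. By H\"older's and Sobolev's inequalities,
\[
\|\nabla f\|_2^2\lesssim\rho^{3/4}\rho^{-1/12}\|\nabla f\|_2^2 .
\]
Thus $f=0$, that is, $u\le1$.

\point2 By Lemma~\ref{lem:root} and the Hausdorff-Young inequality, $\|u\|_4\lesssim1$. So (\ref{BC}) improves to $\|B\|_2+\|C\|_2\lesssim\rho$, and (\ref{rr0}) gives $\|r-r_0\|_\cA\lesssim\rho^{3/4}$. By (\ref{T}), and by (\ref{slow}) applied to $r_0$,
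\[
\frac{2e}\rho=\int S_0(1-r)=\alpha(1-r_0(0))+O(\rho^{3/4}).
\]
Since $-r_0(0)=[\frac1{2\kappa^2}-\Upsilon]$, (\ref{lhy}) follows from (\ref{integrals}).

\point3 At $k=0$, (\ref{final}) gives $Z=(\sqrt Q-\hat B)/(2\hat S)=O(\rho^{1/4})$. Then (\ref{quad}) becomes $\alpha Z(0)^2=c_0+O(\rho^{3/4})$. By (\ref{Gamma}) and (\ref{integrals}), this is (\ref{sumrule}).\qed

\section{The momentum distribution of the Complete Equation, proof of Theorem~\ref{theo:complete}}\label{sec:complete}

\point1 Let $\dot u=\lambda\cos(kx)+\psi$ with $\psi\in H^2$. Set $\dot S:=-v\dot u$, and let $\dot B,\dot C$ be the derivatives of $\cB,\cC$ in the direction $(\dot u,\dot S)$. By (\ref{BCdot}), $\dot X:=(\dot S,\dot B,\dot C)$ has finite norm. When we linearize (\ref{rewritten}), the terms in which $\dot u$ appears explicitly combine into the Fourier multiplier $\rho(t+2\hat SZ+\hat B)=\rho\sqrt Q$. Separating the multiples of $\cos(kx)$ from the terms in $L_2$, we see that the linearized equation is equivalent to
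\[
\lambda=-\frac{2\hat u(k)}{\rho\sqrt{Q(k)}},\qquad\psi=\psi[\dot X],
\]
with $\psi[\cdot]$ as in (\ref{psi}).

The relation $\dot S=-v\dot u$ then reads $\dot S=-\cT(\lambda\cos(kx)+\dot r)$. So the problem is equivalent to
\[
\dot X=\Phi'\dot X+\lambda Y,\qquad Y:=\big(-\cT\cos(kx),\ \dot\cB,\ \dot\cC\big),
\]
where, in $Y$, the derivatives are taken in the direction $(\cos(kx),0)$. By (\ref{T}) and (\ref{BCdot}), $\|Y\|\lesssim1$ uniformly in $k$. By (\ref{contraction}), there is a unique solution, and $\|\dot X\|\lesssim|\lambda|$. Thus $\Mc(k)$ is well defined. By (\ref{T}) and (\ref{rdot}),
\[
\int\dot S=-\lambda\big(\alpha\sigma(k)+O(\rho^{1/4})\big).
\]
Using (\ref{Mdef}), (\ref{root}) and (\ref{final}), we obtain
\begin{equation}\label{Mq}
\rho\Mc(k)=\frac U{\sqrt Q}\big(\alpha\sigma+O(\rho^{1/4})\big)=\frac{2\alpha^2(\sigma^2+O(\rho^{1/4}))}{\sqrt Q\,(t+2\hat S+\hat B+\sqrt Q)} .
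\end{equation}

\point2 With $Q_0:=t(t+4\alpha)$, (\ref{Mbog}) is
\begin{equation}\label{Mq0}
\rho\Mb(k)=\frac{2\alpha^2}{\sqrt{Q_0}\,(t+2\alpha+\sqrt{Q_0})} .
\end{equation}
To compare the two expressions, write
\[
Q-(t+c_0)(t+4\alpha)=2t\hat B+\hat B^2+4(\hat S-\alpha)(t+\hat C)+4\alpha(\hat C-c_0)-c_0t .
\]
By (\ref{Salpha}) and (\ref{final}), $|\hat B|+|\hat C|\lesssim\sqrt\rho$ and $|\hat S-\alpha|\lesssim\sqrt\rho\,(1+t)$. Since $\Gamma$ is Lipschitz,
\[
|\hat C-c_0|\lesssim\rho^{3/4}+\sqrt{\rho t}\lesssim\rho^{1/4}(t+\sqrt\rho).
\]
As $c_0$ is a positive multiple of $\sqrt\rho$, it follows that, uniformly in $k$,
\[
Q=(t+c_0)(t+4\alpha)(1+O(\rho^{1/4})).
\]
In particular $|\sqrt Q-\sqrt{Q_0}|\lesssim\rho^{1/4}(1+t)$. The factors in parentheses in the denominators of (\ref{Mq}) and (\ref{Mq0}) therefore have ratio $1+O(\rho^{1/4})$, and
\[
\frac{\Mc(k)}{\Mb(k)}=\sqrt{\frac t{t+c_0}}\ \big(\sigma(k)^2+O(\rho^{1/4})\big).
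\]
By (\ref{Gamma}) and (\ref{integrals}), $\rho c_0=m^2$. This proves (\ref{Mcomplete}).

\point3 The right side of (\ref{Mcomplete}) differs from $1$ by
\[
O\big(\rho^{1/4}+\min(1,k^2)+\min(1,m^2/k^2)\big).
\]
We have $\Mb\lesssim\omega\le k^{-2}$. By (\ref{omega}), these three errors contribute $O(\rho^{3/4})$, $O(\rho)$ and $O(m)=O(\rho^{3/4})$ to the integral in (\ref{depletion}). The main term is $[n]$, which is given by (\ref{integrals}).\qed

\end{document}
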